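\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rank}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Floer Homology and Fillings of Bourgeois Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strong symplectic filling of a Bourgeois contact manifold bounds the fixed point Floer homology of all iterates of the monodromy. As an application, a non-zero power of a Dehn-Seidel twist, in \emph{any} page of dimension $\geqslant4$, never gives a strongly fillable Bourgeois manifold. For the page $D^*\Sp^n$ with $n$ even, this settles a problem left open by Bowden, Gironella and Moreno.
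\end{abstract}

\maketitle

\section{Introduction}

In 2002, Bourgeois \cite{Bo} showed that an open book $OB(\Sigma,\phi)$, with Liouville page $\Sigma$ and exact monodromy $\phi$, determines a contact structure on $OB(\Sigma,\phi)\times\T^2$. The resulting contact manifold $BO(\Sigma,\phi)$ is always tight \cite{BGM,AZ}, and it is weakly fillable whenever $OB(\Sigma,\phi)$ is \cite{MNW,LMN}. Strong fillings are much rarer. If $\phi$ is the identity, then $\Sigma\times D^*\T^2$ is one \cite{LMN}. Bowden, Gironella and Moreno \cite{BGM} suggested that no other monodromy gives a strongly fillable manifold. They proved that the page injects into the rational homology of every strong filling, and obstructions of this kind were developed further in \cite{BGMZ}.

Their test case is the Dehn-Seidel twist $\tau$ of $D^*\Sp^n$. By \cite[Theorem~K]{BGM}, the set
\[BOFill(n):=\{k\in\Z\::\:BO(D^*\Sp^n,\tau^k)\text{ is strongly fillable}\}\]
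is a group, which is trivial for odd $n$ and lies in $2\Z$ for even $n$. Whether it is trivial for even $n$ was left open there. In that case $\tau$ has finite order as a smooth mapping class \cite{KRW}, so no obstruction that depends only on the smooth isotopy class of $\phi$ can decide the question.

In this paper we give an obstruction that depends on the symplectic isotopy class. Let $HF_*(V,\phi,\varepsilon)$ be the rational Floer homology of an exact symplectomorphism $\phi$ of a Liouville domain $V$, with a small slope $\varepsilon>0$. Let $HF^0_*(V,\phi,\varepsilon)$ be the summand that belongs to the Nielsen class of the boundary. The two groups coincide if $V$ is simply connected.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a Liouville domain of dimension $\geqslant4$, let $V\subset\Sigma$ be a Liouville subdomain (possibly all of $\Sigma$), and let $\phi$ be an exact symplectomorphism of $V$, extended to $\Sigma$ by the identity. If $BO(\Sigma,\phi)$ is strongly fillable, then
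\[\dim HF^0_*(V,\phi^m,\varepsilon)\leqslant\dim H_*(V;\Q)\qquad\text{for all }m\in\Z.\]
\end{theorem}

The filling is not assumed to be exact or semipositive.

The method comes from Uljarevi\'c's transfer morphism for symplectomorphisms \cite{U2}. He conjugates $\phi$ by the Liouville flow until all its actions are small. A stair-like Hamiltonian then separates the Floer complex of $\phi$ from that of the ambient manifold, up to an error that is negligible after averaging. We apply this to the inclusion of $V\times B^4$ into a closed manifold built from the filling. The new ingredient is that, in this closed manifold, the shrunken map $\phi\times\id$ extends to a Hamiltonian diffeomorphism of arbitrarily small Hofer norm (Proposition~\ref{pro:small}). The use of covering spaces in Hofer geometry goes back to \cite{LP}. Since the ambient manifold is not exact, the action filtration of \cite{U2} is replaced by a crossing energy estimate in the style of \cite{Us,GG}.

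\subsection{Applications}

\begin{theorem}\label{thm:dehn}
Let $S$ be a parametrized Lagrangian sphere in a Liouville domain $\Sigma$ of dimension $\geqslant4$, and let $\tau_S$ be the Dehn-Seidel twist along $S$. Then $BO(\Sigma,\tau_S^k)$ is strongly fillable if, and only if, $k=0$.
\end{theorem}

\begin{corollary}\label{cor:bofill}
The group $BOFill(n)$ is trivial for every $n$. Moreover, for an arbitrary exact symplectomorphism $\phi$ of $D^*\Sp^2$, the manifold $BO(D^*\Sp^2,\phi)$ is strongly fillable if, and only if, $\phi$ is symplectically isotopic to the identity relative to the boundary.
\end{corollary}

Theorem~\ref{thm:dehn} is a special case of a statement about roots of fibered twists (Theorem~\ref{thm:fibered}).

\begin{remark}
For even $k$, the manifold $OB(D^*\Sp^2,\tau^k)$ is $\Sp^2\times\Sp^3$ and its contact structure has $c_1=0$. Hence the weakly fillable manifolds $BO(D^*\Sp^2,\tau^k)$, $k\in2\Z$, all have the same underlying almost contact manifold (see \cite{Ge} and \cite[Section~2]{BGMZ}). The one with $k=0$ is Stein fillable, and the others have no strong filling.
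\end{remark}

\begin{remark}
For a general page, we do not prove that a fillable monodromy is isotopic to the identity. The proof of Theorem~\ref{thm:main} uses Hamiltonian Floer theory on general closed symplectic manifolds, and therefore virtual techniques. The properties we need are listed in Section~\ref{sec:bars}.
\end{remark}

\subsection{Conventions}
Homology has rational coefficients. The Hamiltonian vector field is given by $dH=\omega(X_H,\cdot)$, its flow is $\Phi^H_t$, and $\{F,G\}=\omega(X_F,X_G)$. The uniform norm is $\|\cdot\|$. The Hofer norm of a homotopy class of Hamiltonian paths with fixed ends is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over the Hamiltonians that generate it.

Liouville domains are connected and have connected boundary. A subdomain carries the restricted Liouville form. The completion of $(V,\lambda)$ is $\hat V$, its radial coordinate is $r$, and $V^\rho:=\{r\leqslant\rho\}$. A diffeomorphism $\phi$ of $V$ is an exact symplectomorphism if $\phi^*\lambda-\lambda=dF_\phi$, where $\phi$ and $F_\phi$ are supported in the interior of $V$.

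\section{Preliminaries}

\subsection{Bourgeois manifolds}\label{sec:model}

We use a model in which the page forms a flat bundle. It is a version of the spinal open book observed by Lisi (see \cite{BGMZ}).

After attaching a collar to $\Sigma$, we may assume that $\phi$ and $F_\phi$ are supported in the interior of $\Sigma^{1/2}$. Let $p\in\R^2$ have polar angle $\theta$. The identification
\[(x,|p|,\theta+2\pi)\sim(\phi(x),|p|,\theta)\]
defines a flat bundle over $\R^2\setminus\{0\}$ with fibre $\hat\Sigma$. Its part $\{r>1/2\}$ is a product, and we extend this part over $p=0$. Call the resulting manifold $P$.

Choose $\kappa:[0,2\pi]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $2\pi$. Then $a:=\lambda+d(\kappa(\theta)F_\phi)$ is a well defined 1-form on $P$. On $P\times\T^2$, where $\T^2=\R^2/\Z^2$ has coordinates $q$, put
\[\beta:=a+p_1dq_1+p_2dq_2.\]
In every flat chart, $d\beta=d\lambda+dp_1\wedge dq_1+dp_2\wedge dq_2$. Finally, let $k(r)$ be a proper function that vanishes for $r\leqslant1/2$, has positive derivative for $r>1/2$, and satisfies $k(1)=1$. Put
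\[M:=\{k(r)+|p|^2=1\}\subset P,\qquad E:=\{k(r)+|p|^2\geqslant1\}\times\T^2.\]

\begin{lemma}
The form $\beta$ makes $M\times\T^2$ into the contact manifold $BO(\Sigma,\phi)$, and $(E,\beta)$ is the positive half of its symplectization.
\end{lemma}
\begin{proof}
The Liouville vector field of $\beta$ is the sum of that of $\lambda$, the radial field $p\,\partial_p$, and $X_{\kappa F_\phi}$. The last term preserves $p$ and vanishes for $r\geqslant1/2$. So the derivative of $k(r)+|p|^2$ along the Liouville field is $rk'(r)+2|p|^2>0$. Hence $\beta$ is a contact form on $M\times\T^2$, and $E$ is the positive half of the symplectization.

The manifold $M$ is the open book with binding $\{p=0\}$ and monodromy $\phi$. For large $c$, the form $a_c:=a+c|p|^2d\theta$ is an adapted contact form on $M$, and $\beta_c:=a_c+p_1dq_1+p_2dq_2$ is the form of Bourgeois (up to the sign of $q_2$). Every term of the top-degree form $\beta_c\wedge d\beta_c\wedge\dots\wedge d\beta_c$ contains $dp_1\wedge dp_2$ or $p_1dp_2-p_2dp_1$. Both are multiples of $d\theta$, so this form does not depend on $c$. Gray's theorem finishes the proof.
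\end{proof}

Let $(W,\omega)$ be a strong filling of $BO(\Sigma,\phi)$. After attaching a collar and rescaling $\omega$, we may form the completion $\hat W=W\cup E$.

We need the following result \cite[Theorem~B]{BGM}. Suppose that $Y\times\Sp^1$ carries an $\Sp^1$-invariant contact structure, with connected dividing set $\Gamma\subset Y$ and positive region $Y_+$, and let $W$ be a strong filling. Then $H_*(Y_+)\to H_*(W)$ is injective on the image of $H_*(\Gamma)$.

\begin{lemma}\label{lem:extend}
For some $D\in\mathbb N$, there is a smooth map $Q:\hat W\to\R^2/D^{-1}\Z^2$ that agrees on $E$ with the reduction of $q$.
\end{lemma}
\begin{proof}
Let $e,e'$ be a basis of $\Z^2$, so that $\T^2=\Sp^1_e\times\Sp^1_{e'}$. Apply the quoted result to $Y=M\times\Sp^1_e$. The dividing set $\{\langle p,e'\rangle=0\}$ is the product of the double of the page with $\Sp^1_e$, so it is connected. The positive region deformation retracts onto a copy of $\Sigma\times\Sp^1_e$ inside $\Gamma$. Therefore $H_1(\Sigma\times\Sp^1_e)\to H_1(W)$ is injective for every primitive $e$.

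The map $H_1(\Sigma)\to H_1(M)$ is onto. So each rational class in $H_1(M\times\T^2)$ comes from some $\Sigma\times\Sp^1_e$, and $H_1(\partial W)\to H_1(W)$ is injective. Dually, the classes $[dq_1],[dq_2]$ extend to rational classes on $\hat W$. For a suitable $D$, the classes $D[dq_i]$ extend to integral ones. Hence the circle valued functions $Dq_i$ extend from $E$ to $\hat W$.
\end{proof}

\subsection{Floer homology for exact symplectomorphisms}

We recall the definition from \cite{U1,U2}. Floer data for $(\phi,a)$ is a pair $(h_t,J_t)$ on $\hat V$ with $h_{t+1}=h_t\circ\phi$ and $J_{t+1}=\phi^*J_t$. Outside a compact set, $h_t=ar+\text{const}$ and $J_t$ is of contact type. The slope $a$ must not be a period of a Reeb orbit. The complex is generated by the orbits of $h_t$ in the space of twisted loops
\[\Omega_\phi:=\{\gamma:\R\to\hat V\::\:\phi(\gamma(t+1))=\gamma(t)\}.\]
The differential counts twisted Floer trajectories of index one. The energy of a trajectory is the difference between the values of the action
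\[\mathcal A(\gamma):=-\int_0^1\big(\gamma^*\lambda+h_t(\gamma(t))\,dt\big)-F_\phi(\gamma(1))\]
at its ends. We count with signs, defined by the usual orientation lines \cite{FH} (see also \cite{Ab}), and obtain a rational vector space $HF_*(V,\phi,a)$. The component of $\Omega_\phi$ that contains the constant loops in $\partial V$ is called the \textbf{main component}. It gives the summand $HF^0_*(V,\phi,a)$.

For $L\geqslant1$, let $\Xi_L$ be the Liouville flow for time $-\log L$, and put
\[\phi_L:=\Xi_L\circ\phi\circ\Xi_L^{-1}.\]
This is the shrinking of \cite[Section~3.1]{U2}. Since $\Xi_L^*\lambda=\lambda/L$, the map $\phi_L$ is supported in $V^{1/L}$, and $F_{\phi_L}=L^{-1}F_\phi\circ\Xi_L^{-1}$. The map $\Xi_L$ carries Floer data and trajectories for $\phi^m$ to those for $\phi_L^m$, and it preserves slopes. Hence
\begin{equation}\label{eq:shrink}
HF^0_*(V,\phi_L^m,a)\cong HF^0_*(V,\phi^m,a).
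\end{equation}

\subsection{Barcodes on closed manifolds}\label{sec:bars}

Let $\Lambda_0$ be the ring of series $\sum a_jT^{e_j}$ with $a_j\in\Q$ and $0\leqslant e_j\to\infty$. Invertible row and column operations bring any matrix over $\Lambda_0$ to a diagonal form whose non-zero entries are $T^{e_1},\dots,T^{e_\nu}$. We call $e_1\leqslant\dots\leqslant e_\nu$ the \textbf{exponents} of the matrix.

Let $Z$ be a closed symplectic manifold, let $J$ be a time-independent compatible almost complex structure, and let $H$ be a non-degenerate 1-periodic Hamiltonian. Floer theory \cite{FO,LT,Pa,FOOO} provides a differential $\partial$ on the free $\Lambda_0$-module generated by the contractible 1-periodic orbits. The exponents of $\partial$ are the lengths of the finite bars of $H$ \cite{UZ}. We write $N(H,c)$ for the number of exponents greater than $c$. We use the following properties.

\begin{enumerate}
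\item[(B1)] An entry of $\partial$ is a sum $\sum n_AT^{E(A)}$ over the classes $A$ of cylinders of index one. Here $E(A)$ is the energy, and $n_A$ is the virtual count of the stable trajectories in the class $A$, which may be broken and may carry sphere bubbles. If there are none, then $n_A=0$. If all of them are regular, unbroken and free of bubbles, then $n_A$ is their signed number.
\item[(B2)] Over the fraction field of $\Lambda_0$, the homology of $\partial$ has dimension $\dim H_*(Z)$.
\item[(B3)] If the homotopy classes of the flows of $H$ and $H'$ are at Hofer distance less than $d$, then $N(H,c+2d)\leqslant N(H',c)$ for all $c>0$, whatever the auxiliary choices are.
\end{enumerate}

Property (B3) is the stability theorem \cite{UZ}, combined with the fact that the exponents depend only on the homotopy class of the flow. The latter holds because, along a homotopy with fixed ends, they vary continuously in a countable set determined by the action spectrum.

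We also use local Floer homology \cite{Fl,McL}, which involves no virtual techniques.

\begin{enumerate}
\item[(B4)] Let $g$ be an autonomous Hamiltonian such that all 1-periodic orbits of $sg$ are constant for $0<s\leqslant1$. Suppose its critical set is a disjoint union of finitely many compact sets $A_j$, on each of which $g$ is constant. Then there is $e>0$ with the following property. For a generic small perturbation of $g$, each stable trajectory of energy less than $e$ is regular, has no bubbles, and stays near a single $A_j$. Its energy is a difference of local actions, and these tend to a constant on each $A_j$ as the perturbation tends to zero. The trajectories near $A_j$ define a complex whose homology has the same dimension as the local Morse homology of $g$ at $A_j$.
\end{enumerate}

The last assertion holds because local Floer homology is constant along the family $sg$, and it agrees with Morse homology for small $s$ \cite{SZ}.

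\subsection{Notation}
From now on, $\Sigma,V,\phi$ are as in Theorem~\ref{thm:main}, and $W$ is a strong filling of $BO(\Sigma,\phi)$. The Liouville flow embeds $\hat V$ into $\hat\Sigma$. Unless stated otherwise, $r$ is the radial coordinate of $\hat V$. We fix an almost complex structure $J_0$ of contact type on $\{r\geqslant1/2\}$.

A point of $\R^4$ is written $z=(\xi,q)$ with $\xi,q\in\R^2$. The symplectic form is $\sum d\xi_j\wedge dq_j$, and $i$ is the standard complex structure. We put
\[U_\rho:=V^\rho\times\{|z|\leqslant\rho\}.\]

\section{Transfer to a closed manifold}

We compare two Hamiltonian paths on a closed manifold. The first is the flow of a stair-like Hamiltonian supported in $U_R$, and it has few long bars. The second is its composition with a path of small Hofer norm that twists $U_R$ by $\phi^m$. Each step of the stair contributes $\dim HF^0_*(V,\phi^m,\varepsilon)$ long bars to the second path.

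\subsection{The monodromy as a small Hamiltonian diffeomorphism}

\begin{proposition}\label{pro:small}
Let $R\in\mathbb N$, $m\in\Z$ and $\delta>0$. There exist an integer $L\geqslant3$, a closed symplectic manifold $Z$ with a compatible almost complex structure $J$, a symplectic embedding $\iota_0:U_R\to Z$, and a 1-periodic Hamiltonian $K$ on $Z$ with the following properties. Put $\psi:=\phi_L^m$ and $\iota_t:=\Phi^K_t\circ\iota_0$.
\begin{enumerate}
\item $\|F_\psi\|<\delta$.
\item $\iota_{t+1}=\iota_t\circ(\psi\times\id)$, and the loop $t\mapsto\iota_t(x,z)$ is contractible for $x\in\partial V$.
\item The class of the path $\{\Phi^K_t\}_{t\in[0,1]}$ has Hofer norm less than $\delta$.
\item $\iota_t^*J=J_{t,\xi}\oplus i$, where $J_{t,\xi}$ is a structure on $V^R$ that depends only on $t$ and $\xi$, and equals $J_0$ on $\{r\geqslant1/2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
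Take $Q=(Q_1,Q_2)$ from Lemma~\ref{lem:extend}. The function $\{Q_1,Q_2\}$ vanishes on $E$, so it is bounded by a constant $C$. Consider the finite cover
\[\hat W_L:=\{(y,\tilde q)\in\hat W\times\R^2/4RL\Z^2\::\:\tilde q\equiv Q(y)\bmod D^{-1}\Z^2\},\]
with the symplectic form $\omega/L$. On it, define $q:=\tilde q/L$, with values in $\R^2/4R\Z^2$. Then
\begin{equation}\label{eq:bracket}
|\{q_1,q_2\}|\leqslant C/L.
\end{equation}
Over $E$, this bracket vanishes and the symplectic form is $L^{-1}d\lambda+\sum dp_j\wedge dq_j$. Fix one component of the preimage of $E$, and identify its fibre $(\hat\Sigma,\lambda/L)$ with $(\hat\Sigma,\lambda)$ by $\Xi_L$. The part $\{|p|>1\}$ of this component becomes the flat bundle with fibre $(\hat\Sigma,d\lambda)$ and monodromy $\phi_L$ over $\{|p|>1\}\times\R^2/4R\Z^2$.

Let $b(t)$ be a smooth 1-periodic loop that runs $m$ times around the square with vertices $(\pm(R+2),\pm(R+2))$, starting at a vertex. For $(x,\xi,q)\in U_R$, let $\iota_t(x,\xi,q)$ be the point over $(b(t)+\xi,q)$ obtained from $x$ by flat transport along $b$. This is defined because $|b(t)+\xi|>1$. By construction, $\iota_{t+1}=\iota_t\circ(\psi\times\id)$. A point $x\in\partial V$ can be moved to the end of $\hat\Sigma$ without meeting the support of $\psi$, and there the bundle extends over the whole $p$-plane. So the loop in (2) is contractible in $\hat W_L$.

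Fix $f:\R/4R\Z\to\R$ with $f(q)=q$ near $[-R,R]$. Let $\chi=\chi_1\chi_2$ be a compactly supported cut-off function, where $\chi_1$ depends on the radial coordinate of $\hat\Sigma$ and $\chi_2$ depends on $|p|$. We require $\chi=1$ near the preimage of $W$ and near the images of all $\iota_t$. Put
\[F_j:=\chi\, f(q_j),\qquad K_t:=\dot b_1(t)F_1+\dot b_2(t)F_2.\]
On the images of the $\iota_t$, the field $X_{F_j}$ is the flat lift of $\partial/\partial p_j$. Hence $\iota_t=\Phi^K_t\circ\iota_0$. The function $\chi_1$ Poisson commutes with $q_1$ and $q_2$, so \eqref{eq:bracket} gives
\[\|\{F_1,F_2\}\|\leqslant\|f'\|^2\,C/L+2\|f\|\,\|f'\|\,\|\chi_2'\|.\]
The right-hand side is as small as we like if $L$ is large and $\chi_2$ decays slowly. For large $L$, (1) holds as well.

The flow of $K$ represents the $m$-th power of a commutator of the flows of $F_1$ and $F_2$, each taken for the time $l=2R+4$. With $B:=\Phi^{F_2}_l$, this commutator is also represented by the path
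\[s\mapsto B^{-1}\circ\Phi^{F_1}_{-s}\circ B\circ\Phi^{F_1}_s,\qquad s\in[0,l].\]
At each time, the Hamiltonian of this path is the composition of $F_1-F_1\circ B$ with a diffeomorphism. Since $\|F_1-F_1\circ B\|\leqslant l\|\{F_1,F_2\}\|$, the Hofer norm in (3) is at most $2|m|l^2\|\{F_1,F_2\}\|$. So we can arrange (3).

Next, choose compatible structures on the fibres $V^R$ that depend only on $p$ and equal $J_0$ on $\{r\geqslant1/2\}$. This is possible because $\phi_L$ is supported in $V^{1/3}$. Their sum with $i$ satisfies (4).

All of the above takes place in a compact domain of $\hat W_L$ with convex contact boundary. Every closed contact manifold has a symplectic cap \cite{CE,La}. Let $Z$ be the result of capping off this domain. Extend $F_1,F_2$ by zero and $J$ arbitrarily.
\end{proof}

We have no control over the topology of $Z$. This is why we will count only finite bars.

\subsection{Stair-like Hamiltonians}\label{sec:stair}

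Fix $\varepsilon\in(0,1/10)$ smaller than all periods of Reeb orbits on $\partial V$. Let $h=h(r)$ vanish on $V^{1/2}$, with $0<h'\leqslant\varepsilon$ for $r>1/2$ and $h'=\varepsilon$ for $r\geqslant1$. Let $v_0:\R\to[0,\infty)$ be a proper function that vanishes on $[-1/2,1/2]$, has no other critical points, and satisfies $|v_0''|\leqslant\varepsilon$. Put
\[w_0(z):=\tfrac\varepsilon2\big(|\xi|^2+q_2^2\big)+v_0(q_1).\]
Consider the following manifolds $P_j$, compact subsets $C_j$, and Hamiltonians, with the structures $J_0\oplus i$, $i$ and $J_0$, respectively:
\begin{align*}
P_1&=\{1<r<3\}\times\{1<|z|<3\},& C_1&=\{r,|z|\in[\tfrac32,\tfrac52]\},&& h+w_0,\\
P_2&=\{\tfrac32<|z|<\tfrac52\},& C_2&=\{|z|=2\},&& w_0,\\
P_3&=\{\tfrac32<r<\tfrac52\},& C_3&=\{r=2\},&& h.
\end{align*}
The flow of $h$ preserves $r$, and $|\nabla w_0|<1/2$ for $|z|\leqslant4$. So an orbit that starts in $C_j$ stays in $P_j$ up to time one. It does not close up, by the choice of $\varepsilon$ and Lemma~\ref{lem:flat}.

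Let $\hbar>0$ be a constant for which Lemma~\ref{lem:cross} holds in all three cases. By the monotonicity lemma, we may also assume that every non-constant proper holomorphic curve in $P_j$ that meets $C_j$ has area at least $\hbar$. Note that $\hbar$ does not depend on $m$ or on $Z$.

\begin{definition}\label{def:stair}
Let $\ell\in\mathbb N$. Choose $v_1:\R\to\R$ with bounded second derivative and with exactly $2\ell+1$ critical points, all non-degenerate and in $(-1/2,1/2)$. We require them to be alternately minima of value $0$ and maxima of value $1$, beginning and ending with a minimum. Put
\[w:=w_0+\eta\, v_1(q_1).\]
Here $\eta\in(0,\hbar/2)$ is so small that the Hessian of $w$ has norm less than $1$, that $|\nabla w|<1/2$ for $|z|\leqslant4$, and that $h+w$ and $w$ lie in the neighbourhoods given by Lemma~\ref{lem:cross}. The critical points $z_0,\dots,z_{2\ell}$ of $w$ lie on the $q_1$-axis, in this order.

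Let $y_0$ be the maximum of $h+w$ on $U_4$. Choose $\rho:\R\to(-\infty,0]$ with $\rho'=1$ on $(-\infty,y_0]$, with $0<\rho'\leqslant1$ on $(y_0,y_0+1)$, and with $\rho=0$ on $[y_0+1,\infty)$. The compactly supported function
\[g:=\rho(h+w)\]
is a \textbf{stair-like Hamiltonian with $\ell$ steps of height $\eta$}.
\end{definition}

Fix $R\in\mathbb N$ such that $g$ is supported in the interior of $U_R$. Given an embedding $\iota_0:U_R\to Z$, we regard $g$ as a function on $Z$ by extending it by zero.

\begin{lemma}\label{lem:upper}
For every $c>0$, there are arbitrarily $C^\infty$-small non-degenerate perturbations $g^\sharp$ of $g$ on $Z$ with
\[N(g^\sharp,c)\leqslant(\ell+1)\dim H_*(V).\]
\end{lemma}
\begin{proof}
Put $d:=\dim H_*(V)$. Neither $h$ nor $w$ has a non-constant orbit of period at most one, and $0\leqslant\rho'\leqslant1$. So (B4) applies to $g$, with the critical sets
\[A_j=V^{1/2}\times\{z_j\}\quad(0\leqslant j\leqslant2\ell),\qquad A_\infty=\{g=0\}.\]
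The local Morse homology at each $A_j$ has dimension $d$. At $A_\infty$ it is $H_*(Z,\{g\leqslant-\sigma\})$ for small $\sigma>0$. The set $\{g\leqslant-\sigma\}$ is a sublevel set of the proper function $h+w$ above all its critical values, so it is homotopy equivalent to $V$. Hence the dimensions of the local homologies add up to at most
\[\dim H_*(Z)+(2\ell+2)d.\]

Let $n$ be the number of generators for a small generic perturbation $g^\sharp$. By (B1) and (B4), modulo $T^e$ the differential $\partial$ is the direct sum of the local differentials. Their ranks add up to at least $\frac12(n-\dim H_*(Z))-(\ell+1)d$. By Lemma~\ref{lem:exp}(2), their exponents are less than $\min\{c,e\}$ if the perturbation is small. By Lemma~\ref{lem:exp}(1), they are exponents of $\partial$. On the other hand, (B2) shows that $\partial$ has exactly $\frac12(n-\dim H_*(Z))$ exponents. So at most $(\ell+1)d$ of them exceed $c$.
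\end{proof}

\subsection{The twisted complex}

Fix $m\in\Z$, put $\delta:=\eta/10$, and take the data given by Proposition~\ref{pro:small}. Let $J_t$ be the structure $J_{t,0}$, extended to $\hat V$ by $J_0$. Then $J_{t+1}=\psi^*J_t$.

The $\psi$-twisted orbits of $h$ are the fixed points of $\psi$ in $V^{1/2}$, and their actions are values of $-F_\psi$. Choose a small perturbation $h_t$ of $h$, supported in the interior of $V$, such that $(h_t,J_t)$ is regular Floer data for $(\psi,\varepsilon)$ \cite{FHS}. We may assume that
\begin{equation}\label{eq:action}
|\mathcal A(\gamma)|<\delta
\end{equation}
for all its twisted orbits. By the maximum principle, all its trajectories lie in $V$.

Let $\chi(z)$ be a cut-off function supported in $\{|z|<R\}$ and equal to $1$ for $|z|\leqslant4$. Put
\[G_t:=g+\chi\cdot(h_t-h),\qquad H_t:=K_t+G_t\circ\iota_t^{-1},\]
where the last term is extended by zero. The Hamiltonian $H$ is 1-periodic, because $G_{t+1}=G_t\circ(\psi\times\id)$. On $U_4$ we have $G_t=h_t+w+\text{const}$. The substitution
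\[u(s,t)=\iota_t\big(x(s,t),z(s,t)\big)\]
turns the Floer equation for $(H,J)$ over $U_4$ into the system
\begin{align}
\partial_sz+i(\partial_tz-X_w)&=0,& z(s,t+1)&=z(s,t),\label{eq:base}\\
\partial_sx+J_{t,\xi(s,t)}(\partial_tx-X_{h_t})&=0,& \psi(x(s,t+1))&=x(s,t).\label{eq:fibre}
\end{align}

An orbit of $H$ that meets $\iota_t(U_3)$ at some time $t$ stays in $\iota_t(U_4)$ for one unit of time. So if it is 1-periodic, then it corresponds to a pair $(\gamma,z_j)$, where $\gamma$ is a twisted orbit of $h_t$. We call these orbits \textbf{inner}. They are non-degenerate and lie in $\iota_t(U_1)$. We make the remaining orbits non-degenerate by a small perturbation of $H_t$ away from $\iota_t(U_3)$, and keep the notation $H$.

\begin{lemma}\label{lem:confine}
Suppose that a stable trajectory of $(H,J)$ has energy less than $\hbar$ and that one of its ends is inner. Then it has no bubbles, and each of its components lies in $\iota_t(U_2)$ at every time $t$.
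\end{lemma}
\begin{proof}
Let $u$ be a Floer cylinder of energy less than $\hbar$. Where $u(s,t)\in\iota_t(U_3)$, write it as $(x,z)$. The energy density is the sum of those of $x$ and $z$. We apply Lemma~\ref{lem:cross} three times.

First, apply it on the open set where $(x,z)\in P_1$. It follows that $(x,z)$ misses $C_1$.

Next, let $\Omega$ be the open set where $r(x)<2$ and $z\in P_2$. By the first step, $r(x)=2$ is impossible when $z\in P_2$. So the preimage under $z|_\Omega$ of any compact subset of $P_2$ is closed in the cylinder. The lemma applies to \eqref{eq:base}, and $|z|\neq2$ on $\Omega$.

Finally, the same argument applies to $x$ on the set where $x\in P_3$ and $|z|<2$. There $J_{t,\xi}=J_0$ and $h_t=h$. It gives $r(x)\neq2$ on this set.

Altogether, $u(s,t)$ never lies in $\iota_t(\partial U_2)$. So a cylinder with an inner end stays in $\iota_t(U_2)$, and its other end is inner too. By induction, this holds for all cylinders of the stable trajectory.

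If there were a bubble, then a non-constant $J$-sphere of area less than $\hbar$ would meet the interior of $\iota_t(U_2)$ for some $t$. The symplectic form is exact on $U_3$, so the sphere is not contained in $\iota_t(U_3)$. Repeat the three steps for this fixed $t$, with the monotonicity lemma in place of Lemma~\ref{lem:cross}. In the last two steps, the projection cannot be constant on a component of the open set, for that component would be closed and so would be the whole sphere. We find that the sphere misses $\iota_t(\partial U_2)$. Hence it lies in $\iota_t(U_2)$, which is a contradiction.
\end{proof}

\begin{proposition}\label{pro:lower}
$N(H,\eta-3\delta)\geqslant\ell\,\dim HF^0_*(V,\phi^m,\varepsilon)$.
\end{proposition}
\begin{proof}
Put $\Delta:=\dim HF^0_*(V,\phi^m,\varepsilon)$. Let $I$ be the set of inner orbits $(\gamma,z_j)$ with $\gamma$ in the main component. They are contractible in $Z$ by Proposition~\ref{pro:small}(2). By Lemma~\ref{lem:confine} and (B1), the entries of $\partial$ between $I$ and its complement are divisible by $T^\hbar$. We now compute the block of $I$ modulo $T^\hbar$.

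Let $(x,z)$ be a trajectory in $U_2$. By Lemma~\ref{lem:flat}, the solution $z$ of \eqref{eq:base} does not depend on $t$. So it is a bounded gradient line of $w$. It must lie on the $q_1$-axis, since $w$ is a positive definite quadratic form in the other variables. Thus $z$ is either constant or the unique line that joins two neighbours $z_j,z_{j+1}$. In particular $\xi=0$, and \eqref{eq:fibre} is the Floer equation for $(h_t,J_t)$. Conversely, each such pair $(x,z)$ is a trajectory in $U_1$. By \eqref{eq:action}, its energy is less than $\eta+2\delta<\hbar$.

The linearized operator at $(x,z)$ is block triangular. Its diagonal blocks are surjective, by the regularity of $(h_t,J_t)$ and by Lemma~\ref{lem:flat}. So all these trajectories are regular, and those of total index one are unbroken. There are two kinds of index one.
\begin{itemize}
\item The map $z$ is constant and $x$ has index one. The orientation lines split as tensor products. So for each $j$, these trajectories give the differential of the complex that defines $HF^0_*(V,\psi,\varepsilon)$, up to an overall sign. Let $\partial_0$ be the direct sum of these $2\ell+1$ differentials.
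\item The map $z$ joins two neighbours and $x$ is independent of $s$. These trajectories give a matrix $\Theta$. Each of its blocks between neighbours is diagonal with entries $\pm1$, and its other blocks vanish.
\end{itemize}

By (B1), the block of $I$ is congruent modulo $T^\hbar$ to a matrix $\partial_I$, obtained from $\partial_0+\Theta$ by weighting each entry with its energy. These energies are differences of the actions $\mathcal A(\gamma)-w(z_j)$. The actions lie in an interval shorter than $\hbar$, so $\partial^2=0$ implies $(\partial_0+\Theta)^2=0$. Rescaling the generators by the factors $T^{\pm\mathcal A(\gamma)}$ turns $\partial_I$ into
\[\partial':=\partial_0+T^\eta\Theta.\]

By \eqref{eq:shrink}, the homology of $\partial_0$ has dimension $(2\ell+1)\Delta$. The map $\Theta$ goes in one direction between the $\ell$ odd summands and the $\ell+1$ even summands, and its non-zero blocks are isomorphisms of complexes up to sign. If the summand of $z_0$ is omitted, then $\Theta$ is block triangular with invertible diagonal. Hence $\Theta$ has rank $\ell\Delta$ on the homology of $\partial_0$. The homology of $\partial_0+\Theta$ therefore has dimension $\Delta$, and
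\[\rk(\partial_0+\Theta)-\rk\partial_0=\ell\Delta.\]

The matrix $\partial'$ is conjugate to the rational matrix $\partial_0+\Theta$ by a diagonal matrix with entries $1$ and $T^\eta$. By Lemma~\ref{lem:exp}(2), its exponents are at most $\eta$. It is congruent to $\partial_0$ modulo $T^\eta$, so by Lemma~\ref{lem:exp}(1) exactly $\rk\partial_0$ of them are less than $\eta$. Thus $\partial'$ has $\ell\Delta$ exponents equal to $\eta$.

By \eqref{eq:action} and Lemma~\ref{lem:exp}(2), the matrix $\partial_I$ has at least $\ell\Delta$ exponents in $[\eta-2\delta,\eta+2\delta]$. They are less than $\hbar$. So they are exponents of $\partial$, by Lemma~\ref{lem:exp}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m$ and $\ell$, and make the choices above. The Hamiltonian $H$ is an arbitrarily small perturbation of $K_t+g\circ(\Phi^K_t)^{-1}$, which generates the path $\Phi^K_t\circ\Phi^g_t$. By Proposition~\ref{pro:small}(3) and the bi-invariance of the Hofer distance, we may assume that the flows of $H$ and $g^\sharp$ are at distance less than $2\delta$. Here $g^\sharp$ is given by Lemma~\ref{lem:upper} for $c=\eta-7\delta>0$. Proposition~\ref{pro:lower} and (B3) give
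\[\ell\,\dim HF^0_*(V,\phi^m,\varepsilon)\leqslant N(H,\eta-3\delta)\leqslant N(g^\sharp,\eta-7\delta)\leqslant(\ell+1)\dim H_*(V).\]
Divide by $\ell$ and let $\ell\to\infty$.
\end{proof}

\section{Applications}

\subsection{Fibered twists}

Suppose that the Reeb flow on $\partial V$ is periodic with period $\mathsf T$. Let $k(r)$ be a function that vanishes for small $r$ and has derivative $\mathsf T$ for $r$ close to $1$ and beyond. The \textbf{fibered twist} $\sigma:=\Phi^k_1$ is an exact symplectomorphism of $V$.

\begin{theorem}\label{thm:fibered}
Let $V\subset\Sigma$ be a simply connected Liouville subdomain of dimension $\geqslant4$ with periodic Reeb flow on $\partial V$. Assume that the symplectic homology $SH_*(V;\Q)$ is infinite dimensional. Let $\phi$ be an exact symplectomorphism of $V$ with $\phi^a=\sigma^b$ for some non-zero integers $a,b$. Then $BO(\Sigma,\phi)$ is not strongly fillable.
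\end{theorem}
\begin{proof}
We may assume $b>0$. For $j\in\mathbb N$, the substitution $\gamma(t)\mapsto\Phi^{jk}_t(\gamma(t))$ takes $\sigma^j$-twisted loops to ordinary loops. It turns Floer data of slope $\varepsilon$ into Floer data of slope $j\mathsf T+\varepsilon$. It also identifies the trajectories, together with their linearized operators. Hence, as in \cite{U1},
\[HF_*(V,\sigma^j,\varepsilon)\cong HF_*(V,\id,j\mathsf T+\varepsilon).\]
Suppose that $BO(\Sigma,\phi)$ is strongly fillable. Theorem~\ref{thm:main}, applied to the iterates $\phi^{aj}=\sigma^{bj}$, gives
\[\dim HF_*(V,\id,bj\mathsf T+\varepsilon)\leqslant\dim H_*(V)\qquad\text{for all }j\in\mathbb N.\]
The direct limit of these groups is $SH_*(V;\Q)$. So its dimension is at most $\dim H_*(V)$, which is a contradiction.
\end{proof}

\subsection{Dehn-Seidel twists}

\begin{proof}[Proof of Theorem~\ref{thm:dehn}]
For $k=0$, a filling is given by \cite{LMN}. Let $k\neq0$ and $\dim\Sigma=2n$.

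The parametrization of $S$ extends to a Weinstein neighbourhood. Since $H^1(\Sp^n)=0$, the form $\lambda$ differs there from the canonical form by an exact form. So, after adding to $\lambda$ the differential of a function supported near $S$, a small round disc bundle $V\cong D^*\Sp^n$ is a Liouville subdomain. The contact manifold $BO(\Sigma,\tau_S^k)$ is not affected by this change, nor by an isotopy of $\tau_S$.

The domain $V$ is simply connected and its Reeb flow is periodic. We can choose $\tau_S$ supported in $V$ so that $\tau_S^2=\sigma^{\pm1}$. The sphere is spin, so Viterbo's theorem \cite{Ab} identifies $SH_*(V;\Q)$ with the rational homology of the free loop space of $\Sp^n$. This is infinite dimensional. Now apply Theorem~\ref{thm:fibered} to $\phi=\tau_S^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bofill}]
For $n\geqslant2$, the first claim is Theorem~\ref{thm:dehn} for the zero section. For $n=1$, it is contained in \cite[Theorem~K]{BGM}. The second claim follows because every compactly supported symplectomorphism of $T^*\Sp^2$ is isotopic, through such maps, to a power of $\tau$ \cite{Se}.
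\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:exp}
Let $A$ be a square matrix over $\Lambda_0$.
\begin{enumerate}
\item The exponents of $A$ that are less than $c$ depend only on $A$ modulo $T^c$.
\item Let $S$ be diagonal with entries $T^{a_j}$, where the $a_j$ lie in an interval of length $c$. If $A':=SAS^{-1}$ has entries in $\Lambda_0$, then the ordered exponents of $A$ and $A'$ differ by at most $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $k$-th exponent of $A$ is the largest $e$ such that $A$ is congruent modulo $T^e$ to a matrix of rank less than $k$. This gives (1). It also shows that multiplication by matrices over $\Lambda_0$ cannot decrease the $k$-th exponent. In (2) we may assume $a_j\in[0,c]$. Then $T^cA'=S\cdot A\cdot(T^cS^{-1})$, and both outer factors are matrices over $\Lambda_0$. This gives one inequality, and the other follows by symmetry.
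\end{proof}

The next lemma is a version of the crossing energy estimates of \cite{Us,GG}.

\begin{lemma}\label{lem:cross}
Let $P$ be a symplectic manifold with a compatible almost complex structure $J$, let $g:P\to\R$ be smooth, and let $C\subset P$ be compact. Suppose that, for each $y\in C$, the orbit $\Phi^g_t(y)$ exists for $t\in[0,1]$ and $\Phi^g_1(y)\neq y$. Then there are $\hbar>0$ and a $C^\infty_{\mathrm{loc}}$-neighbourhood $\mathcal U$ of $g$ with the following property.

Let $G\in\mathcal U$, let $\Omega\subset\R\times\Sp^1$ be open, and let $u:\Omega\to P$ solve the Floer equation for $(G,J)$. Assume that the preimage of each compact subset of $P$ is closed in $\R\times\Sp^1$. If the energy of $u$ is less than $\hbar$, then $u$ misses $C$.
\end{lemma}
\begin{proof}
Suppose not. Then there are solutions $u_j:\Omega_j\to P$ for Hamiltonians $G_j\to g$, with energies $E_j\to0$ and, after a translation, $u_j(0,0)\in C$. Let $C'$ be a compact neighbourhood of the union of the orbit segments that start in $C$. Fix $\rho>0$ such that the closed $2\rho$-neighbourhood of $C'$ is compact.

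We claim that there is $\sigma>0$ with the following property. If $j$ is large and $u_j(\zeta)\in C'$, then the disc of radius $\sigma$ about $\zeta$ lies in $\Omega_j$ and is mapped into the $\rho$-ball about $u_j(\zeta)$.

The graph of $u_j$ is a holomorphic curve in $\R\times\Sp^1\times P$, for an almost complex structure compatible with $\omega+dG_j\wedge dt+ds\wedge dt$. Its area over a subset of $\Omega_j$ is at most $E_j$ plus the area of that subset. The graph is closed over compact subsets of $P$. So by the monotonicity lemma, it has area at least $c_1\sigma^2$ in each small ball of radius $\sigma$ centred at one of its points over the $\rho$-neighbourhood of $C'$. Here and below, $c_1,c_2,c_3$ are positive constants independent of $j$ and $\sigma$.

Suppose the claim fails for a given small $\sigma$. Then $u_j$ moves by the distance $\rho$ along a segment of length at most $\sigma$ that starts at $\zeta$. This gives at least $c_2\rho/\sigma$ disjoint balls of radius $\sigma$ centred on the graph, all lying over a disc of radius $c_3\sigma$. Hence
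\[c_1c_2\,\rho\,\sigma\leqslant E_j+\pi c_3^2\sigma^2.\]
This is false if $\sigma$ is small and $j$ is large, which proves the claim.

On these discs we can apply the mean value inequality for the Floer equation \cite{Sa}. It shows that $|\partial_tu_j-X_{G_j}|=|\partial_su_j|$ tends to zero uniformly on $u_j^{-1}(C')$. By Gronwall's inequality, for large $j$ the curve $t\mapsto u_j(0,t)$ is defined on $[0,1]$ and stays in $C'$. A subsequence converges to an orbit of $g$ that starts in $C$. This orbit closes up at time one, which is a contradiction.
\end{proof}

The last lemma is well known (compare \cite{SZ}).

\begin{lemma}\label{lem:flat}
Let $w:\R^4\to\R$ have Hessian of norm less than $1$. Then every periodic orbit of $w$ of period at most one is constant. If $w$ is Morse, then every Floer trajectory of $(w,i)$ between critical points is independent of $t$. It is regular if it is regular as a gradient line. This is the case for all such trajectories of the function $w$ in Definition~\ref{def:stair}.
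\end{lemma}
\begin{proof}
The velocity $y$ of a periodic orbit has mean zero and satisfies $|\dot y|\leqslant|y|$. For periods at most one, Wirtinger's inequality gives $y=0$.

If $y\in W^{1,2}(\R\times\Sp^1,\R^4)$ has mean zero on each circle, then
\[\|\partial_sy+i\partial_ty\|_{L^2}\geqslant2\pi\|y\|_{L^2}.\]
For a trajectory $z$, the function $y=\partial_tz$ is of this kind and satisfies $|\partial_sy+i\partial_ty|\leqslant|y|$. So it vanishes. The linearized operator along $z$ then preserves the splitting into $t$-independent functions and functions of mean zero. It is invertible on the second summand, by the same estimate. On the first summand it is the linearized gradient equation.

In Definition~\ref{def:stair}, the bounded gradient lines lie on the $q_1$-axis. The linearized gradient equation is the sum of a surjective operator in the direction of $q_1$ and three copies of the invertible operator $d/ds-\varepsilon$.
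\end{proof}

\end{document}
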